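\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\IST}{{\sf IST}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\ZFm}{{\sf ZF}^-}
\newcommand{\vt}{\vartheta}
\newcommand{\vpi}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hull}{{\rm Hull}}
\newcommand{\otp}{{\rm otp}\,}
\newcommand{\dom}{{\rm dom}\,}
\newcommand{\Tr}{{\rm Truth}}
\newcommand{\res}{{\restriction}}
\newcommand{\Head}[1]{\par\vspace{5mm}{\bf #1}}
\newcommand{\head}[1]{\par\vspace{5mm}{\sf #1}}
\newcommand{\Thm}[2]{\par\vspace{3mm}{\bf #1} {\it #2}\par\vspace{3mm}}
\newcommand{\Lem}[2]{\par\vspace{3mm}{\sf #1} {\it #2}\par\vspace{2mm}}

\begin{document}
\title{IST is more than ZFC with a truth predicate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Some countable transitive model of $\ZFC$ satisfies Separation for
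formulas containing its own truth predicate, and yet is not the class of
standard sets of any model of Nelson's $\IST$. In fact no co-analytic
condition tells which countable transitive models have such an extension.
Both results assume that ${\bf V}_\vt\models\ZFC$ for some $\vt$ of
uncountable cofinality. Without this assumption, the construction shows
that global choice, even for pairs, is not conservative over Zermelo set
theory with Choice and any finite part of $\ZFC$.
\end{abstract}

{\bf Introduction.} The internal set theory $\IST$ of Nelson [1977] has
the same $\in$-theorems as $\ZFC$. It nevertheless says more about the
standard universe than $\ZFC$ can: Kanovei [1993] gave a sentence which
$\IST$ does not reduce to any $\in$-sentence. How much more? Call a
transitive model $M$ of $\ZFC$ {\it extendible\/} if it is the class of
all standard sets of a model of $\IST$. Kanovei and Reeken [1997] put the
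question in the following form: which models are extendible?

Two conditions have been considered. Let $\Tr^M$ be the set of all
$\in$-sentences with parameters in $M$ which are true in $M$.
\begin{itemize}
\item[(Tr)] The structure $\langle M;\in,\Tr^M\rangle$ satisfies
Separation.
\item[(GC)] There is a wellordering $<$ of $M$ such that
$\langle M;\in,<\rangle$ satisfies $\ZFC$ in the extended language, and
Separation persists when the truth relation of this structure is added.
\end{itemize}
The truth definition of Kanovei [1991] shows that (Tr) is necessary.
Kanovei and Reeken [1997], [2000], [2004, 4.6] proved that (GC) is
sufficient. (The preprint [1997] also asserts that (GC) is necessary.
Nothing below depends on that assertion.)

Condition (Tr) speaks of $M$ alone, while (GC), like extendibility itself,
postulates an additional structure. Since a global wellordering can be
added to any countable $\ZFC$ model (Felgner [1971]), one might hope that
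(Tr) is the whole answer for countable models, or at least that some other
intrinsic condition is. We refute both possibilities under the assumption

\vspace{2mm}
$(\dagger)$ \ ${\bf V}_\vt$ is a $\ZFC$ model for some cardinal $\vt$ of
uncountable cofinality,
\vspace{2mm}

\noindent which is much weaker than the existence of an inaccessible
cardinal.

\Thm{Theorem 1.}{Assume\/ $(\dagger)$. There is a countable transitive\/
$\ZFC$ model which satisfies\/ {\rm (Tr)} and is not extendible. In
particular\/ {\rm (Tr)} does not imply\/ {\rm (GC)}.}

\Thm{Theorem 2.}{Assume\/ $(\dagger)$. There is no co-analytic set\/
$\cal C$ of binary relations on\/ $\omega$ such that, whenever\/
$\langle\omega;R\rangle$ is isomorphic to a transitive\/ $\ZFC$ model\/
$M$, we have\/ $R\in\cal C$ if and only if\/ $M$ is extendible.}

Extendibility is an analytic property, so Theorem 2 is the best possible
of its kind. It excludes every criterion given by a first order theory or
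an $L_{\omega_1\omega}$-sentence, with or without the truth predicate.

The construction also has a purely standard consequence. By {\it global
choice for pairs\/} we mean the axiom that a new function symbol $c$
chooses an element of each two-element set, together with Separation for
formulas containing $c$.

\Thm{Theorem 3.}{Let\/ $Z$ be Zermelo set theory with Choice, enlarged by
finitely many theorems of\/ $\ZFC$. Then\/ $Z$ with global choice for
pairs proves an\/ $\in$-sentence which is false in a transitive model
of\/ $Z$.}

Glazer [2023], answering a question of Enayat, showed that full global
choice is not conservative over Zermelo set theory with Choice. His models
are ill-founded and contain sets without a rank. In Theorem 3 the theory
may include the von Neumann hierarchy and $\Sigma_n$-Replacement for any
fixed $n$.

Here is the plan. We force over a model $L_\vt$ whose height has
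cofinality $\omega_1$. As in Kanovei [1993], $\IST$ sees a short cofinal
sequence which $\ZFC$ does not. The forcing adds closed unbounded sets
(clubs) to many cardinals $\ka^+$. None of these clubs is definable, but a
choice function for pairs selects one at each $\ka^+$, and $\IST$ supplies
such a function. A condensation argument shows that this simultaneous
selection is compatible with Separation for the truth predicate only if
$L_\vt$ has a certain property, which we are free to prescribe. Theorem 2
follows by diagonalization.

Several ideas are borrowed. The condensation argument is modelled on the
proof by Foreman and Magidor [2001] that mutual stationarity fails in
$\bf L$. Distributivity is proved by Jensen's method of canonical hulls
(Beller, Jensen and Welch [1982]), and prescribing a sentence for small
levels of $\bf L$ is in the spirit of David [1982]. The use of $\Diamond$
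to exclude unintended generic objects goes back to Jensen [1970].

\Head{Preliminaries.} We use $\IST$ as formulated by Nelson [1977]: $\ZFC$
in the $\in$-language, with Idealization, Standardization and Transfer.
One result on the existence of extensions is needed: {\it if\/
${\bf V}_\vt$ is a\/ $\ZFC$ model then it is extendible}. See the proof of
Proposition 5 in Kanovei [1993]. This part of that proof uses neither the
minimality of $\vt$ nor constructibility, and needs only finitely many
power sets above ${\bf V}_\vt$.

Following Kanovei and Reeken, call a list of relations on $M$ {\it
innocuous\/} if $M$ satisfies Separation, with parameters, in the language
enlarged by these relations. A {\it selector\/} for $M$ is a function
choosing an element of every two-element set in $M$.

\Lem{Lemma 4.}{If\/ $M$ is extendible then it has a selector\/ $c$ such
that the list\/ $\Tr^M,c$ is innocuous.}

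{\sf Proof.} Let $M$ be the standard part of $N\models\IST$. By
Standardization, any list of relations on $M$ which are st-$\in$-definable
in $N$ with parameters is innocuous. By Idealization some $h\in N$
contains all standard sets. Take a linear ordering of $h$ in $N$, and let
$c$ choose the smaller element of a pair.

It remains to recall the truth definition of Kanovei [1991]. A sentence
$\psi$ with parameters in $M$ is true in $M$ if and only if, for some
$t\in N$, the standard elements of $t$ include $\psi$ and obey Tarski's
conditions over $M$ for all instances of subformulas of $\psi$. The ``if''
part is proved by induction. For the converse, let $t$ consist of those
instances of these finitely many subformulas which belong to $h$ and are
true in $N$, and apply Transfer. $\Box$

\vspace{2mm}
Fix a real $z\subseteq\omega$. {\it From now on\/ $L_\alpha$ and\/ $\bf L$
mean\/ $L_\alpha[z]$ and\/ ${\bf L}[z]$}, with a predicate for $z$. Except
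in the proof of Theorem 2 one may take $z=\emptyset$. ``Least'' refers to
the canonical wellordering. We use condensation, GCH, and $\Diamond(D)$
for stationary subsets $D$ of successor cardinals (Jensen [1972]). The
theory $\ZFm$ is $\sf ZF$ without Power Set. Let $\Hull_\beta(A)$ be the
set of elements of $L_\beta$ definable there with parameters in $A$, and
put
$$E(\beta)=\{\eta<\beta:L_\eta\prec L_\beta\}.$$
Then $E(\eta)=E(\beta)\cap\eta$ for $\eta\in E(\beta)$.

Let $\Phi_e$ be the $e$th recursively enumerable set of formulas in the
language $\in,z$, with variables $v_0,v_1,\dots$ In the game $\cG_e(A)$ on
a structure $A$, players I and II alternately choose values of
$v_0,v_1,\dots$ in $A$, and II wins the play if all formulas of $\Phi_e$
are satisfied. We say that II {\it wins\/} $\cG_e(A)$ if II has a winning
strategy. The game is closed, so this is absolute for transitive models of
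$\ZFm$ in which $A$ is wellorderable. By Svenonius [1965], from a
$\Sigma^1_1$-sentence $\sigma$ one can compute $e$ such that a countable
structure $A$ satisfies $\sigma$ if and only if II wins $\cG_e(A)$.

\Head{Ground model.} In a model of ${\bf V}={\bf L}$, call $\vt$ {\it
worldly\/} if it is a cardinal and $L_\vt\models\ZFC$. In this case
${\bf V}_\vt=L_\vt$. Call $\vt$ {\it critical\/} if it is the least
worldly cardinal of cofinality $\omega_1$.

If $\vt$ is worldly and has uncountable cofinality then, by Reflection,
$E(\vt)$ is a club in $\vt$ consisting of worldly cardinals. Hence
$(\dagger)$ implies that $\bf L$ has a critical cardinal $\vt$, and for
this cardinal $E(\vt)$ has order type $\omega_1$. Let $W$ be the
transitive collapse of a countable elementary submodel of $L_\chi$, where
$\chi=(\vt^{+\omega+1})^{\bf L}$.

Henceforth $\vt$ is the critical cardinal of $W$, and cardinals,
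cofinalities, $\omega_1$ and $\ka^+$ are those of $W$ unless another model
is named. Let $\langle\vt_\nu:\nu<\omega_1\rangle$ enumerate $E(\vt)$ in
increasing order. The central result is the following.

\Thm{Theorem 5.}{For each\/ $e$ there is a forcing\/
$\PP_e\subseteq L_\vt$, defined in\/ $L_\vt$ from\/ $e$ by a fixed
formula, with these properties. If\/ $G$ is\/ $\PP_e$-generic over\/ $W$
then\/ $M=L_\vt[G]$ is a\/ $\ZFC$ model satisfying\/ {\rm (Tr)}, and

{\rm (i)} if\/ {\rm II} does not win\/ $\cG_e(L_\vt)$ then the list\/
$\Tr^M,c$ is not innocuous for any selector\/ $c$, so that\/ $M$ is not
extendible;

{\rm (ii)} if\/ {\rm II} wins\/ $\cG_e(L_\vt)$ then\/ $M$ is extendible.}

Theorem 1 is the case where $\Phi_e$ contains a contradiction.

\vspace{2mm}
{\bf Proof.} Let $\vpi$ be the sentence
\begin{center}
``if $\xi$ is a critical cardinal then II wins $\cG_e(L_\xi)$''.
\end{center}
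It holds vacuously in $L_{\la^{++}}$ for every infinite cardinal
$\la<\vt$. This is all that the construction of $M$ will use about $\vpi$.
We argue in $W$ until the generic set is introduced.

\head{Short levels.} We begin with a remark on collapses.
\begin{itemize}
\item[(1)] Let $Y\prec L_\beta\models\ZFm$, and let $Y\cap E(\beta)$ be
unbounded in $Y\cap\beta$. Then the collapse of $Y$ onto $L_{\bar\beta}$
maps $Y\cap E(\beta)$ onto $E(\bar\beta)$.
\end{itemize}
Indeed, if $\eta\in Y\cap E(\beta)$ then $Y\cap L_\eta\prec Y$, so the
image of $\eta$ is in $E(\bar\beta)$. Conversely, let the image of
$\zeta\in Y$ be in $E(\bar\beta)$, and take $\eta\in Y\cap E(\beta)$ above
$\zeta$. The statement $L_\zeta\prec L_\eta$ holds for the images, hence
for $\zeta$ and $\eta$.

A {\it level\/} is an ordinal $\beta$ such that $L_\beta$ satisfies $\ZFm$
and has a largest cardinal. This cardinal is definable, so it lies below
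all elements of $E(\beta)$. Let $\ka$ be an infinite cardinal of $L_\beta$
other than the largest. The level $\beta$ is {\it $\ka$-short\/} if
$E(\beta)$ is unbounded in $\beta$, $\otp E(\beta)\le\ka$, and
$L_\beta=\Hull_\beta((\ka+1)\cup E(\beta))$. A higher level can compute
this hull, and therefore:
\begin{itemize}
\item[(2)] If $\beta$ is $\ka$-short and $\beta'>\beta$ is a level, then
$L_{\beta'}$ contains a map of $\ka$ onto $\beta$.
\end{itemize}
So, given $\ka$ and $\delta$, at most one $\ka$-short $\beta$ satisfies
$\delta=(\ka^+)^{L_\beta}$. We denote it by $\beta_\ka(\delta)$ when it
exists.

\Lem{Lemma 6.}{Let\/ $\beta$ be a level,\/ $\ka$ an infinite cardinal of\/
$L_\beta$ other than the largest, and\/ $\delta=(\ka^+)^{L_\beta}$.

{\rm (a)} Let\/ $Y=\Hull_\beta(A\cup\{\ka\}\cup B)$, where\/
$A\subseteq\ka$, and\/ $B\subseteq E(\beta)$ is nonempty and has no
largest element. If\/ $\otp(Y\cap E(\beta))\le\bar\ka=\otp(Y\cap\ka)$,
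then\/ $Y$ collapses onto\/ $L_{\bar\beta}$ for a\/ $\bar\ka$-short\/
$\bar\beta$.

{\rm (b)} Let\/ $\langle\eta_k:k<i\rangle$ enumerate an initial segment
of\/ $E(\beta)$, where\/ $i\le\ka$ is a limit ordinal. For\/ $j\le i$ put
$$N_j=\Hull_\beta((\ka+1)\cup\{\eta_k:k<j\}),\qquad
\delta_j=N_j\cap\delta.$$
The\/ $\delta_j$ form a strictly increasing continuous sequence of
ordinals. For limit\/ $j$ the set\/ $N_j$ collapses onto\/
$L_{\beta_\ka(\delta_j)}$, and the images of the\/ $\eta_k$, $k<j$,
enumerate\/ $E(\beta_\ka(\delta_j))$.}

{\sf Proof.} (a) Finitely many of the generators lie in a single $L_\eta$
with $\eta\in B$, and so does everything definable from them. Thus $B$ is
unbounded in $Y\cap\beta$, and (1) gives the result.

(b) Each $\delta_j$ is an ordinal because $\ka+1\subseteq N_j$. For $j<i$
we have $N_j=\Hull_{\eta_j}((\ka+1)\cup E(\eta_j))$. This set belongs to
$N_{j+1}$ and has size $\ka$ in $L_\beta$, so $\delta_j<\delta_{j+1}$. For
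limit $j$ we have $N_j=\bigcup_{k<j}N_k$ and
$N_j\cap E(\beta)=\{\eta_k:k<j\}$. Apply (a) and (1). $\Box$

\vspace{2mm}
Let $K=\{\la^{+3}:\la<\vt$ is a limit cardinal$\}$, where $\omega$ counts
as a limit cardinal. For $\ka\in K$ we define two disjoint subsets of the
interval $(\ka,\ka^+)$:
$$S_\ka=\{\delta:\beta_\ka(\delta)\hbox{ exists and }
L_{\beta_\ka(\delta)}\models\vpi\},\qquad
D_\ka=\{\delta\notin S_\ka:{\rm cf}\,\delta=\omega\}.$$

\Lem{Lemma 7.}{$D_\ka$ is stationary in\/ $\ka^+$.}

{\sf Proof.} Let $Y=\Hull_{\ka^{++}}(\ka+1)$ and $\delta=Y\cap\ka^+$. If
some club avoids $D_\ka$, the least one belongs to $Y$ and so contains
$\delta$. It is therefore enough to show that $\delta\in D_\ka$.

The ordinals below $\ka^+$ defined by a single formula with parameters
$\le\ka$ have a bound below $\delta$. Hence ${\rm cf}\,\delta=\omega$. Let
$L_\beta$ be the collapse of $Y$. Then $\delta=(\ka^+)^{L_\beta}$ and
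$L_\beta=\Hull_\beta(\ka+1)$. It follows that $E(\beta)=\emptyset$, and
that $\delta$ is not a cardinal at any higher level. So
$\beta_\ka(\delta)\ge\beta$ is impossible, while $\beta_\ka(\delta)<\beta$
is impossible by (2). Thus $\delta\notin S_\ka$. $\Box$

\head{The forcing.} Fix $\ka\in K$. Let $\Gamma={\cal P}(\ka)$, with $+$
denoting symmetric difference. Note that $\Gamma\subseteq L_{\ka^+}$ and
$|\Gamma|=\ka^+$. An {\it array\/} $p$ consists of a height $h(p)<\ka^+$,
a support $u(p)\subseteq\Gamma$ of size $\le\ka$, and functions
$p_a:h(p)\to\Gamma$ for $a\in u(p)$. We let $q\le p$ if $h(q)\ge h(p)$,
$u(q)\supseteq u(p)$, $q_a\supseteq p_a$ for all $a\in u(p)$, and
$$q_a(\alpha)+q_b(\alpha)=a+b\quad\hbox{for }a,b\in u(p),\
h(p)\le\alpha<h(q).\eqno(3)$$
A decreasing sequence of at most $\ka$ arrays has an evident {\it union},
which is an array below all of them.

Let $\langle A_\delta:\delta\in D_\ka\rangle$ be the least
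$\Diamond(D_\ka)$-sequence, in the following form:
$A_\delta\subseteq L_\delta$, and every $A\subseteq L_{\ka^+}$ satisfies
$A\cap L_\delta=A_\delta$ for stationarily many $\delta\in D_\ka$. A {\it
thread\/} at $\delta$ is a sequence of pairs
$\langle q^n,s^n\rangle\in A_\delta$, $n<\omega$, such that
\begin{itemize}
\item the $q^n$ are decreasing arrays, whose union $q$ has height
$\delta$;
\item the $s^n$ are increasing initial segments of a function
$s:\delta\to\Gamma$, with union $s$;
\item $s\ne q_a$ for all $a\in u(q)$.
\end{itemize}
Let $d_\delta$ be the function $s$ of the least thread at $\delta$, or
$\emptyset$ if there is no thread.

A {\it closure point\/} of $s:\alpha\to\Gamma$ is a limit ordinal
$\delta\in(\ka,\ka^+)$ such that $\delta\le\alpha$ and
$s''\delta\subseteq L_\delta$. Let $U_\ka$ be the tree of all
$s\in\Gamma^{<\ka^+}$ such that every closure point $\delta$ of $s$
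satisfies
$$\delta\in S_\ka,\qquad\hbox{or}\qquad\delta\in D_\ka\hbox{ and }
s\res\delta\ne d_\delta.$$
The forcing $Q_\ka$ consists of the arrays $p$ with $p_a\in U_\ka$ for all
$a\in u(p)$. Each $w\in\Gamma$ gives an automorphism of $Q_\ka$, the {\it
shift\/} defined by $(wp)_{a+w}=p_a$.

\Lem{Lemma 8.}{{\rm (a)} Let\/ $p\in Q_\ka$, $h(p)\le\gamma<\ka^+$,
$u(p)\subseteq u\subseteq\Gamma$ and\/ $|u|\le\ka$. Then\/ $p$ has an
extension in\/ $Q_\ka$ with height\/ $\gamma$ and support\/ $u$.

{\rm (b)} If\/ $p,q\in Q_\ka$ then some shift of\/ $q$ is compatible
with\/ $p$.

{\rm (c)} The union of a decreasing sequence of at most\/ $\ka$ conditions
is a condition, provided its height belongs to\/ $S_\ka$.}

{\sf Proof.} (a) Choose $y\in\Gamma$ with $y+a\notin L_\gamma$ for all
$a\in u$. Fill every new place in the $a$th function with $y+a$. Then (3)
holds and no new closure point appears.

(b) Shift the support of $q$ off that of $p$. Extend both conditions to
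the same height without changing the supports, and put them side by side.

(c) The only closure point not already checked is the height of the union.
$\Box$

\vspace{2mm}
For an interval $I\subseteq\vt$ let $P_I$ be the full product of the
$Q_\ka$, $\ka\in K\cap I$. Its elements are the functions $p$ with
$\dom p\subseteq K\cap I$ and $p(\ka)\in Q_\ka$. We write $P_{<\ka}$ for
$P_{[0,\ka)}$. If $\ka=\la^{+3}\in K$ then $|P_{<\ka}|\le\la^+$. Put
$$\PP=\PP_e=P_{[0,\vt)}\cap L_\vt,\qquad
\PP^\ka=P_{[\ka,\vt)}\cap L_\vt.$$
Thus $\PP$ consists of the conditions with bounded domain. It is definable
in $L_\vt$ as required, and $\PP\cong P_{<\ka}\times\PP^\ka$.

\Lem{Lemma 9.}{Let\/ $\la\le\vt$ be a limit cardinal with\/
$L_{\la^{++}}\models\vpi$, and let\/ $\ka\in K\cap\la$. Suppose that
either\/ $R=P_{[\ka,\la)}$, or\/ $R=P_{[\ka,\la)}\cap L_\la$ and\/
${\rm cf}\,\la>\ka$. Then any\/ $\ka$ open dense subsets of\/ $R$ have
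dense intersection.}

{\sf Proof.} Otherwise take the least pair $p,\langle O_j:j<\ka\rangle$
such that the $O_j$ are open dense and no extension of $p$ lies in all of
them. Put $\beta=\la^{++}$. Then $\beta$ is a level, and both $R$ and this
pair are definable in $L_\beta$ from $\ka$.

Let $\eta_k$, $k<\ka$, be the first $\ka$ elements of $E(\beta)$. For each
$\mu\in K\cap[\ka,\la)$ apply Lemma 6(b) to these ordinals, with $\mu$ in
the role of $\ka$. We obtain sets $N^\mu_j$ and ordinals $\delta^\mu_j$
for $j\le\ka$. As $\vpi$ holds in $L_\beta$, we have
$\delta^\mu_j\in S_\mu$ for limit $j$.

Let $p^0=p$. Let $p^{j+1}$ be the least extension of $p^j$ in $O_j$ such
that $h(p^{j+1}(\mu))\ge\delta^\mu_j$ for all $\mu\in\dom p^j$. At limit
steps take coordinatewise unions. We check that these unions are
conditions.

The ordinals $\eta_k$ and the hulls $N^\mu_k$ for $k\le j$ can be computed
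from $\eta_j$, uniformly in $\mu$. So the construction up to $p^{j+1}$ is
definable in $L_\beta$ from $\ka$ and $\eta_j$, and hence
$p^{j+1}\in N^\mu_{j+1}$. Since also $\mu\in N^\mu_{j+1}$, we get
$$\delta^\mu_j\le h(p^{j+1}(\mu))<\delta^\mu_{j+1}\qquad
\hbox{for }\mu\in\dom p^j.$$
At a limit $j\le\ka$, each coordinate $\mu$ of the union therefore has
height $\delta^\mu_j\in S_\mu$, and Lemma 8(c) applies. In the second case
the domain stays bounded because ${\rm cf}\,\la>\ka$. Thus $p^\ka$ extends
$p$ and lies in every $O_j$, a contradiction. $\Box$

\head{The generic model.} Let $G$ be $\PP$-generic over $W$. Write
$G_{<\ka}$ and $G_\ka$ for the induced filters on $P_{<\ka}$ and $Q_\ka$.
Then
$$M=L_\vt[G]=\bigcup_{\ka\in K}L_\vt[G_{<\ka}].$$
For fixed $\ka$ and $a\in\Gamma$ let $x_a:\ka^+\to\Gamma$ be the union of
the $p_a$, $p\in G_\ka$. Let $B_\ka$ be the set of all functions
$x:\ka^+\to\Gamma$ in $M$ whose proper initial segments belong to $U_\ka$.
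The map $\ka\mapsto B_\ka$ is definable in $M$ from $z$.

\Lem{Proposition 10.}{{\rm (a)} $M$ is a\/ $\ZFC$ model. If\/ $\ka\in K$,
every function in\/ $M$ from\/ $\ka$ to\/ $L_\vt$ belongs to\/
$L_\vt[G_{<\ka}]$. Hence\/ $\omega_1$ and\/ $\ka^+$ are regular in\/ $M$.

{\rm (b)} $M$ satisfies\/ {\rm (Tr)}.

{\rm (c)} $B_\ka=\{x_a:a\in\Gamma\}$ for every\/ $\ka\in K$.}

{\sf Proof.} (a) Let $\langle O_j:j<\ka\rangle$ be a sequence of open
dense subclasses of $\PP^\ka$ definable in $L_\vt$, and let $p\in\PP^\ka$.
Reflection in $L_\vt$ gives a limit cardinal $\la<\vt$ of cofinality
$\ka^+$ such that $p\in L_\la$ and each $O_j\cap L_\la$ is dense in
$\PP^\ka\cap L_\la$. By Lemma 9, some extension of $p$ lies in
$\bigcap_jO_j$.

Easton's argument now applies. Given a definable sequence of $\ka$ open
dense classes $O_j\subseteq\PP$, use the preceding paragraph for the
classes
$$\{q\in\PP^\ka:\exists\,r'\le r\ (r'\cup q\in O_j)\},\qquad
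j<\ka,\ r\in P_{<\ka}.$$
We find densely many $q\in\PP^\ka$ such that each set
$\{r:r\cup q\in O_j\}$ is dense in $P_{<\ka}$. So $\PP$ is pretame. A
pretame forcing has a definable forcing relation and preserves $\ZFm$
(Friedman [2000, 2.2]). Taking for $O_j$ the conditions which decide the
$j$th value of a function, we get the assertion on functions. Each element
of $M$ is wellorderable in some $L_\vt[G_{<\ka}]$, so Choice and Power Set
follow. For the last assertion note that $|P_{<\ka}|<\ka$, and that
$P_{<\ka}$ is trivial for $\ka=\min K$.

(b) A sequence of shifts which belongs to $L_\vt$ acts on $\PP$
coordinatewise, and replacing $G$ by its image does not change $M$. By
Lemma 8(b), the usual homogeneity argument gives:
\begin{itemize}
\item[(4)] A statement about $M$ and elements of $W[G_{<\ka}]$ holds in
$W[G]$ if and only if the empty condition of $\PP^\ka$ forces it over
$W[G_{<\ka}]$.
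\end{itemize}
Let $y\subseteq x\in M$ be definable in $\langle M;\in,\Tr^M\rangle$. Take
$\ka$ such that $x$ and the parameters lie in $L_\vt[G_{<\ka}]$. By (4),
$y\in W[G_{<\ka}]$. Since $L_\vt$ is the ${\bf V}_\vt$ of $W$, the set $y$
has a $P_{<\ka}$-name in $L_\vt$. So $y\in M$.

(c) Clearly $x_a\in B_\ka$. Let $x\in B_\ka$. By (a), applied to the next
element of $K$, we have $x\in W[G_\ka][G_{<\ka}]$. The proper initial
segments of $x$ lie in $W$, and $|P_{<\ka}|<\ka$, so a single condition of
$G_{<\ka}$ decides unboundedly many of them. Hence $x\in W[G_\ka]$.

Suppose that $p\in Q_\ka$ forces $\dot x$ to be a cofinal branch of
$U_\ka$ different from all the $x_a$. In $W$ put
$$A=\{\langle q,s\rangle:q\in Q_\ka,\ q\le p,\ s\in U_\ka,\
q\Vdash s\subseteq\dot x\}.$$
Any $\langle q,s\rangle\in A$ has extensions $\langle q',s'\rangle\in A$,
with $h(q')$ and $\dom s'$ as large as desired, such that $s'$ is
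incompatible with $q'_a$ for all $a\in u(q)$. Indeed, $\ka^+$ stays
regular by Lemma 9, so the generic branch departs from these $\le\ka$
functions $x_a$ at a bounded stage.

For a club of $\delta$, the set $A\cap L_\delta$ is nonempty and has the
same extension property below $\delta$. Take such a $\delta\in D_\ka$ with
$A\cap L_\delta=A_\delta$. As ${\rm cf}\,\delta=\omega$, there is a thread
at $\delta$. Let $q$ be the union of the arrays of the least thread. Each
$q_a$ differs from $d_\delta$, so $q\in Q_\ka$. Also $q\le p$ and
$q\Vdash d_\delta\subseteq\dot x$. But $\delta$ is a closure point of
$d_\delta$, so $d_\delta\notin U_\ka$, a contradiction. $\Box$

\head{The negative case.} We prove (i) by contraposition. The set $E(\vt)$
is definable in $\langle M;\in,\Tr^M\rangle$. So assume, throughout this
part, that $c$ is a selector and that the list $E(\vt),c$ is innocuous. We
shall conclude that II wins $\cG_e(L_\vt)$. A {\it class\/} will mean a
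relation definable with parameters in $\langle M;\in,E(\vt),c\rangle$.

\Lem{Lemma 11.}{There is a class\/ $\langle C_\ka:\ka\in K\rangle$ such
that each\/ $C_\ka\in M$ is a club in\/ $\ka^+$ contained in\/
$S_\ka\cup D_\ka$.}

{\sf Proof.} Let $\ka=\la^{+3}$. For $x,y\in B_\ka$ let $x\oplus y$ be the
eventual value of $x(\alpha)+y(\alpha)$. By (3) and Proposition 10(c) it
exists, and $x_a\oplus x_b=a+b$. For each $i<\ka$ the relation
$i\notin x\oplus y$ is thus an equivalence on $B_\ka$ which divides it
into exactly two parts. The function $c$ selects one of them. Let $f(x)$
be the set of all $i<\ka$ for which $x$ lies in the selected part. Then
$f$ is an injection of $B_\ka$ into ${\cal P}(\ka)^M$, and $f\in M$.

For $\tau\subseteq\ka\times P_{<\ka}$ in $L_\vt$ and $g\subseteq P_{<\ka}$
in $M$, put $\tau[g]=\{i:\exists\,r\in g\ \langle i,r\rangle\in\tau\}$. By
Proposition 10(a), every subset of $\ka$ in $M$ has this form, and $M$
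contains at most $\la^{++}$ sets $g$. Take the least $\tau$ for which
$$B'=\{x\in B_\ka:\exists\,g\ (f(x)=\tau[g])\}$$
is nonempty. In $M$ the set $B'$ has size less than $\ka^+$. So the common
closure points of its members form a club $C_\ka$, and
$C_\ka\subseteq S_\ka\cup D_\ka$ by the definition of $U_\ka$. This
definition is uniform in $\ka$ and does not mention $G$. $\Box$

\Lem{Proposition 12.}{There are a level\/ $\bar\beta$ with\/
$L_{\bar\beta}\models\vpi$, an ordinal\/ $\bar\vt$ which is critical in\/
$L_{\bar\beta}$, and an elementary embedding\/ $\pi:L_{\bar\vt}\to L_\vt$
which fixes all ordinals\/ $\le\omega_1$ and maps\/ $E(\bar\vt)$ onto\/
$E(\vt)$.}

{\sf Proof.} There are three steps.

\vspace{1mm}
1. {\it An elementary submodel.} We define sets
$X_\nu\subseteq L_{\vt_\nu}$, $\nu<\omega_1$, countable in $M$. Let
$X_0=\emptyset$, and take unions at limits. Given $X_\nu$, put
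$\varepsilon^\ka_\nu=\sup(X_\nu\cap\ka^+)$ for $\ka\in K\cap X_\nu$. Let
$X_{\nu+1}$ be the hull in $L_{\vt_{\nu+1}}$ of
$$X_\nu\cup\{\nu,\vt_\nu\}\cup
\{\varepsilon^\ka_\nu,\ \min(C_\ka\setminus\varepsilon^\ka_\nu):
\ka\in K\cap X_\nu\}.$$
The union $X$ of these sets is an elementary submodel of $L_\vt$
containing $\omega_1\cup E(\vt)$.

No Replacement for classes is needed here. For $\rho<\omega_1$, the
sequence $\langle X_\nu:\nu\le\rho\rangle$ is constructed inside $M$ from
$E(\vt)\cap(\vt_\rho+1)$ and $\langle C_\ka:\ka\in K\cap\vt_\rho\rangle$,
which belong to $M$ by Separation. So the relation $x\in X_\nu$ is a
class. By Separation again, $\langle X_\nu\cap L_\la:\nu<\omega_1\rangle$
belongs to $M$ for each $\la<\vt$.

Let $\pi:L_{\bar\vt}\to X$ invert the collapse of $X$, and write
$\bar\alpha=\pi^{-1}(\alpha)$. Then $\pi$ fixes the ordinals
$\le\omega_1$, and it maps $E(\bar\vt)$ onto $E(\vt)$ by (1).

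\vspace{1mm}
2. {\it A level for each\/ $\ka\in K\cap X$.} Let
$\delta=\sup(X\cap\ka^+)$. The ordinals $\varepsilon^\ka_\nu$ form a club
in $\delta$ of order type $\omega_1$, which belongs to $M$ and is
contained in $X$. Thus $\delta<\ka^+$, and $\delta$ has cofinality
$\omega_1$ in $M$. By construction $\delta$ is a limit point of $C_\ka$.
It is not in $D_\ka$, so $\delta\in S_\ka$.

Let $\beta=\beta_\ka(\delta)$, let $\langle\eta_k:k<i\rangle$ enumerate
all of $E(\beta)$, and take $N_j,\delta_j$ as in Lemma 6(b). Then
$\delta_i=\delta$. Two clubs in $\delta$ which belong to $M$ meet
unboundedly, so
$$J=\{j<i:j\hbox{ is a limit ordinal and }\delta_j\in X\}$$
is unbounded in $i$. For $j\le i$ put
$$Y_j=\Hull_\beta\bigl((X\cap(\ka+1))\cup\{\eta_k:k\in X\cap j\}\bigr).$$

Let $j\in J$. Then $\beta'=\beta_\ka(\delta_j)$ belongs to $X$, and so do
$j=\otp E(\beta')$ and the enumeration of $E(\beta')$. The collapse of
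$N_j$ fixes all ordinals below $\delta_j$, and sends $\eta_k$ to the $k$th
element of $E(\beta')$, which lies in $X$ exactly when $k$ does. So it
maps $Y_j$ onto
$$\Hull_{\beta'}\bigl(X\cap((\ka+1)\cup E(\beta'))\bigr)=X\cap L_{\beta'}.$$
This equality holds because $\beta'$ is $\ka$-short and $X\prec L_\vt$.
Consequently $Y_j\cap\delta=X\cap\delta_j$ and
$Y_j\cap E(\beta)=\{\eta_k:k\in X\cap j\}$. Taking the union over
$j\in J$, we obtain
$$Y_i\cap\delta=X\cap\ka^+,\qquad
Y_i\cap E(\beta)=\{\eta_k:k\in X\cap i\}.$$

As $i\le\ka$, Lemma 6(a) shows that $Y_i$ collapses onto $L_{\gamma(\ka)}$
for a $\bar\ka$-short level $\gamma(\ka)$. It satisfies $\vpi$, since
$L_\beta$ does. Moreover:
\begin{itemize}
\item[(5)] If $\mu\in X$ is a cardinal and $\mu\le\ka^+$, then $\bar\mu$
is a cardinal of $L_{\gamma(\ka)}$.
\end{itemize}
Indeed, under the collapse of $Y_i$, the ordinal $\bar\mu$ is the image of
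$\mu$ if $\mu\le\ka$, and of $\delta$ if $\mu=\ka^+$.

\vspace{1mm}
3. {\it Stabilization.} Let $\ka<\ka'$ belong to $K\cap X$, and let
$\mu=\ka^+$. By (5), $\bar\ka<\bar\mu<\gamma(\ka)$, and $\bar\mu$ is a
cardinal of $L_{\gamma(\ka')}$. Hence $\gamma(\ka')\le\gamma(\ka)$ by (2).
So $\gamma(\ka)$ takes its least value $\bar\beta$ for all large
$\ka\in K\cap X$.

By (5), $\bar\vt$ is a limit of cardinals of $L_{\bar\beta}$. Since
$L_{\bar\beta}$ has a largest cardinal, $\bar\vt<\bar\beta$. Thus
$\bar\vt$ is worldly in $L_{\bar\beta}$, and all bounded subsets of
$L_{\bar\vt}$ in $L_{\bar\beta}$ belong to $L_{\bar\vt}$. The set
$E(\bar\vt)$ shows that $\bar\vt$ has cofinality $\omega_1$ in
$L_{\bar\beta}$. By elementarity $L_{\bar\vt}$ contains no critical
cardinal. So $\bar\vt$ is critical in $L_{\bar\beta}$. $\Box$

\vspace{2mm}
As $\vpi$ holds in $L_{\bar\beta}$, this model contains a winning strategy
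for II in $\cG_e(L_{\bar\vt})$. We transfer it to $L_\vt$. Let $\Sigma$ be
the set of positions of even length consistent with the strategy, and put
$\Sigma_\nu=\Sigma\cap L_{\bar\vt_\nu}$. For $s\in\Sigma_\nu$ and
$a\in L_{\bar\vt_\nu}$ let $g_\nu(s,a)$ be the least $\rho<\omega_1$ such
that $s^\frown\langle a,b\rangle\in\Sigma_\rho$ for some $b$. Both
$\Sigma_\nu$ and $g_\nu$ are bounded, so they belong to $L_{\bar\vt}$.

Let $\Sigma^*=\bigcup_\nu\pi(\Sigma_\nu)$. It contains the empty position,
and by elementarity none of its positions violates a formula of $\Phi_e$.
Given $s\in\Sigma^*$ and $a\in L_\vt$, take $\nu$ with
$s\in\pi(\Sigma_\nu)$ and $a\in L_{\vt_\nu}$, and put
$\rho=\pi(g_\nu)(s,a)$. Then $\rho<\omega_1$, so $\pi(\rho)=\rho$. By
elementarity there is $b$ with
$s^\frown\langle a,b\rangle\in\pi(\Sigma_\rho)$. Thus II wins
$\cG_e(L_\vt)$ by staying in $\Sigma^*$. Together with Lemma 4, this
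proves (i).

\head{The positive case.} Suppose that II wins $\cG_e(L_\vt)$. Then $\vpi$
holds in $L_{\vt^{++}}$, so Lemma 9 applies with $\la=\vt$. Let $H$ be
generic over $W$ for the full product $P_{[0,\vt)}$. As in Proposition
10(a), every subset of $\ka\in K$ in $W[H]$ lies in $L_\vt[H_{<\ka}]$.
Hence the ${\bf V}_\vt$ of $W[H]$ is $M'=\bigcup_\ka L_\vt[H_{<\ka}]$.

We claim that $M'=L_\vt[G']$ for some $G'$ which is $\PP$-generic over
$W$. List as $O_n$, $n<\omega$, the dense subsets of $\PP$ in $W$. We
choose $\ka_n\in K$, increasing and cofinal in $\vt$, and filters
$G'_n\subseteq P_{<\ka_n}$. Each $G'_n$ will be the image of $H_{<\ka_n}$
under a sequence of shifts in $L_\vt$. Start with $\ka_0=\min K$. As
$G'_n$ is generic, some $q\in O_n$ has $q\res\ka_n\in G'_n$. Take
$\ka_{n+1}$ above $\dom q$. By Lemma 8(b) and genericity, some sequence of
shifts in $L_\vt$ moves the part of $H$ on $[\ka_n,\ka_{n+1})$ to a filter
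containing the rest of $q$. Let $G'_{n+1}$ be the product of $G'_n$ with
this filter. Then $G'=\bigcup_nG'_n$ is as claimed.

In particular $M'\models\ZFC$. The result quoted in the Preliminaries,
applied in $W[H]$, shows that $M'$ is extendible.

Finally we pass from $G'$ to $G$. Extendibility of a countable model is a
$\Sigma^1_1$ property of any of its codes. By $\Sigma^1_1$-absoluteness,
$M$ is extendible if and only if $W[G]$ satisfies ``the collapse of $M$ to
$\omega$ forces that $M$ is extendible''. By (4) with $\ka=\min K$, the
truth of this statement does not depend on the generic set. It holds for
$G'$, hence for $G$. This proves (ii), and with it Theorems 5 and 1.
$\Box$

\Head{Proof of Theorem 2.} Suppose that $\cal C$ is such a set, and let
$\cal A$ be its complement, an analytic set.

Consider models $\cal L$ of $\ZFC+{\bf V}={\bf L}$ with domain $\omega$,
in the language $\in,z$; the predicate $z$ may denote any real of
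$\cal L$. The formula of Theorem 5 defines a forcing $\PP_e^{\cal L}$ in
$\cal L$. Each $r\in\omega^\omega$ determines a decreasing sequence of
conditions: start with the empty one, and at step $n$ pass to $r(n)$ if it
is a condition extending the current one. Let $G_r$ be the filter so
generated. For any dense set of conditions, the $r$ such that $G_r$ meets
it form an open dense set.

Let ${\cal L}[G_r]$ consist of the names of $\cal L$, with membership and
equality as forced by the elements of $G_r$. These relations depend on
$e,{\cal L},r$ in a Borel way. Analytic sets are closed under the
quantifier ``for comeager many'' (Kechris [1995, 29.22]). So the set
$$\begin{array}{rl}
{\cal B}=\{\langle e,{\cal L}\rangle:&\hbox{for comeager many }r,
\hbox{ the quotient of }{\cal L}[G_r]\\
&\hbox{by its equality is isomorphic to a member of }{\cal A}\}
\end{array}$$
is analytic. Its definition does not depend on a choice of $z$. Now choose
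$z$ such that $\cal B$ is $\Sigma^1_1(z)$, and form $W$ and $\vt$ for this
$z$.

If ${\cal L}\cong L_\vt$ then comeager many $r$ give a filter generic over
$W$. So, by Theorem 5 and the choice of $\cal A$,
$$\exists\,{\cal L}\cong L_\vt\ (\langle e,{\cal L}\rangle\in{\cal B})
\quad\longleftrightarrow\quad\hbox{II does not win }\cG_e(L_\vt).$$
The left-hand side says that there are a bijection of $L_\vt$ onto
$\omega$ and a real such that the resulting structure and this real
satisfy a certain condition arithmetical in $z$. It is therefore expressed
in $L_\vt$ by a $\Sigma^1_1$-sentence computable from $e$. By the theorem
of Svenonius there is a recursive function $f$ such that, for all $e$,
$$\hbox{II wins }\cG_{f(e)}(L_\vt)\quad\longleftrightarrow\quad
\hbox{II does not win }\cG_e(L_\vt).$$
The recursion theorem gives $e$ with $\Phi_e=\Phi_{f(e)}$, a
contradiction. $\Box$

\Head{From models to theories.} Let $z=\emptyset$, and let $\vpi$ be
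``there is no critical cardinal'', as in the case of Theorem 1. The
conclusion of Proposition 12 is then absurd.

The proofs of Lemma 11 and Proposition 12 are first order arguments in
$\langle M;\in,E(\vt),c\rangle$. They use finitely many sentences true in
$\langle M;\in,E(\vt)\rangle$, among them the fact that the two-part
divisions of $B_\ka$ separate its points, and finitely many instances of
Separation. The only objects in them which are not sets of $M$ are
explicitly defined classes. The assertion $X\prec L_\vt$ can be read as
$X\cap L_{\vt_\nu}\prec L_{\vt_\nu}$ for all $\nu$. The ordinals
$\bar\vt_\nu$ and $\gamma(\ka)$ are below $\omega_2$, so Separation
suffices to form $\bar\vt$ and the least value $\bar\beta$.

Hence there is a sentence $\Psi$, false in $\langle M;\in,\Tr^M\rangle$,
which follows from ``$c$ is a selector'' and Separation in the language
$\in,\Tr,c$. The first paragraph of the proof of Lemma 4 shows that $\IST$
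proves these premises about the standard universe. We have obtained:

\Lem{Corollary 13.}{Assume\/ $(\dagger)$. Some sentence in the language\/
$\in,\Tr$ is not provable from\/ $\ZFC$, Tarski's conditions and
Separation for\/ $\Tr$, although\/ $\IST$ proves it about the standard
universe when\/ $\Tr$ is defined as in Lemma\/ {\rm 4}.}

\Head{Proof of Theorem 3.} Proposition 10(a) was proved inside $L_\vt$,
using about $\vpi$ only that it holds in every $L_{\la^{++}}$. There
$\vpi$ may be treated as a numerical parameter. So there is a finite
$F\subseteq\ZFC$, independent of $\vpi$, such that $L_\vt\models F$
suffices for the following: ${\bf V}_\vt=L_\vt$, the assertions on
functions and regularity in Proposition 10(a), and the truth in $M$ of the
finitely many $\ZFC$ theorems needed. These are the axioms of $Z$ other
than Separation, and those used in Lemma 11 and Proposition 12. Choose
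$m\ge2$ above the complexity of $F$ and of the definitions used in these
two proofs.

Now call a cardinal $\vt$ worldly if $L_\vt\models F$, and change the
meaning of ``critical'' accordingly. By Reflection, $\bf L$ has a critical
cardinal, without the assumption $(\dagger)$. Form $W$ and $\vt$ as
before, and let $\vpi$ say that there is no critical cardinal in the new
sense. Keep the definition of short levels, but replace $E(\vt)$ by
$$E_m(\vt)=\{\eta<\vt:L_\eta\prec_{\Sigma_m}L_\vt\},$$
and likewise for $\bar\vt$. This is again a club of worldly cardinals, so
it has order type $\omega_1$. The gain is that it is definable in $M$
without a truth predicate.

Lemmas 6--9 and the proofs of Proposition 10(b),(c) are unchanged. In
particular $M$ satisfies full Separation, so it is a transitive model of
$Z$. Lemma 11 is unchanged too. In Proposition 12 the set $X$ is now
$\Sigma_m$-elementary in $L_\vt$. This is enough for step 2 and gives
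$L_{\bar\vt}\models F$. The argument for (1) works for
$\prec_{\Sigma_m}$ and shows that $\pi$ maps $E_m(\bar\vt)$ onto
$E_m(\vt)$. So step 3 again produces a model of $\vpi$ with a critical
cardinal.

As explained above, this is a first order derivation of a contradiction
from global choice for pairs and finitely many $\in$-sentences true in
$M$. The negation of their conjunction is the required sentence. $\Box$

\vspace{4mm}
\begin{center}
{\bf References}
\end{center}

\newcommand{\bib}[2]{\par\noindent\hangindent=\parindent #1\\ #2\par\vspace{1mm}}

\bib{A.Beller, R.Jensen and P.Welch [1982]}{{\it Coding the universe\/}
(London Math. Soc. Lecture Note Series 47, Cambridge Univ. Press).}

\bib{R.David [1982]}{A very absolute $\Pi^1_2$ real singleton, {\it Ann.
Math. Logic\/} 23, 101--120.}

\bib{U.Felgner [1971]}{Comparison of the axioms of local and universal
choice, {\it Fund. Math.} 71, 43--62.}

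\bib{M.Foreman and M.Magidor [2001]}{Mutually stationary sequences of sets
and the non-saturation of the non-stationary ideal on $P_\ka(\la)$, {\it
Acta Math.} 186, 271--300.}

\bib{S.D.Friedman [2000]}{{\it Fine structure and class forcing\/} (de
Gruyter).}

\bib{E.Glazer [2023]}{Global choice is not conservative over local choice
for Zermelo set theory, arXiv:2312.11902.}

\bib{R.B.Jensen [1970]}{Definable sets of minimal degree, in: Y.Bar-Hillel
(ed.) {\it Mathematical logic and foundations of set theory\/}
(North-Holland), 122--128.}

\bib{R.B.Jensen [1972]}{The fine structure of the constructible hierarchy,
{\it Ann. Math. Logic\/} 4, 229--308.}

\bib{V.Kanovei [1991]}{Undecidable hypotheses in Edward Nelson's internal
set theory, {\it Russian Math. Surveys\/} 46, 1--54.}

\bib{V.Kanovei [1993]}{IST is more than an algorithm to prove ZFC
theorems, arXiv:math/9310213.}

\bib{V.Kanovei and M.Reeken [1997]}{What internal set theory knows about
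standard sets, arXiv:math/9711205.}

\bib{V.Kanovei and M.Reeken [2000]}{Extending standard models of ZFC to
models of nonstandard set theories, {\it Studia Logica\/} 64, 37--59.}

\bib{V.Kanovei and M.Reeken [2004]}{{\it Nonstandard analysis,
axiomatically\/} (Springer).}

\bib{A.S.Kechris [1995]}{{\it Classical descriptive set theory\/}
(Springer).}

\bib{E.Nelson [1977]}{Internal set theory: a new approach to nonstandard
analysis, {\it Bull. Amer. Math. Soc.} 83, 1165--1198.}

\bib{L.Svenonius [1965]}{On the denumerable models of theories with extra
predicates, in: {\it The theory of models\/} (North-Holland), 376--389.}

\end{document}
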